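# A short proof of the convergence of the Robin approximation for a Cahn–Hilliard system with dynamic boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knopf and Lam proved that a bulk–surface Cahn–Hilliard system with Robin coupling converges, with an error estimate, to the Liu–Wu system with an affine transmission condition. We derive both the convergence and the error estimate from one inequality, obtained by inserting each solution into the variational inequality of the other. The same variational inequality gives a single well-posedness proof for both systems. We recover all three theorems of Knopf and Lam at full strength. The argument also gives strong convergence without their additional growth hypothesis, and the error estimate on Lipschitz domains.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, have boundary $\Gamma$, and let $\kappa,K\ge0$. We study

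$$
\begin{aligned}
&u_t=\Delta\mu, &&\mu=-\Delta u+F'(u) &&\text{in }\Omega\times(0,T),\\
&v_t=\Delta_\Gamma\mu_\Gamma, &&\mu_\Gamma=-\kappa\Delta_\Gamma v+G'(v)+H'(v)\partial_nu &&\text{on }\Sigma=\Gamma\times(0,T),\\
&\partial_n\mu=0, &&K\partial_nu=H(v)-u &&\text{on }\Sigma.
\end{aligned}
$$

**Known results.** Liu and Wu [LW] introduced and analysed the case $K=0$, $H(s)=s$. Garcke and Knopf [GK] proved its well-posedness on Lipschitz domains. Knopf and Lam [KL] proved well-posedness for $K=0$ with affine $H$ (their Theorem 2.1) and for $K>0$ (Theorem 2.2). Their main result, Theorem 2.3, gives weak convergence as $K\to0$ and an error estimate.

Knopf and Stange [KS] later used a Galerkin scheme and the limit $K\to0$ to treat a convective system, assuming $\kappa>0$, linear $H$ and potentials of restricted polynomial growth. Singular potentials are treated in [CFW, LvW]. Colli, Fukao and Lam [CFL] treat an Allen–Cahn boundary equation. As in [KL], they obtain convergence by compactness and the rate by a separate argument. To my knowledge, [KL] together with [GK] is the only previous proof in the generality considered here.

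**What is new.** Let $z^K=(u^K,v^K)$ solve the Robin problem and let $z=(u,v)$ solve the problem with $K=0$. We bound their squared distance by the initial error plus $\int_0^T g_K^+\,dt$, where $g_K(t)$ is the amount by which $z^K(t)$ violates the variational inequality of $z$. Two observations at a fixed time then finish the comparison:

- lower semicontinuity of the energies gives $g_K^+\to0$;
- completing a square gives $g_K\le \frac K2\|\partial_nu\|_{L^2(\Gamma)}^2$.

The table shows what this approach replaces.

| Step | In [KL] and [GK] | Here |
|---|---|---|
| Limit $K\to0$ | Space–time compactness, then identification of the limit equations | The comparison inequality |
| Error estimate | A separate argument | The same inequality |
| Existence | Two constructions, with limits in $F',G',H,H'$ and Minty's method for $\kappa=0<K$ | One construction, using only lower semicontinuity of the energy |
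| Chemical potentials | A priori estimates through a generalised Poincaré inequality | An explicit formula |
| Uniqueness | Separate computations for the different cases | Addition of two inequalities |

**Credit.** Minimising movements and evolution variational inequalities are classical [B, AGS], as is the stability of gradient flows under variational convergence [A]. Measuring an error by a defect in such an inequality is an idea used for time discretisations in [NSV]. The gradient structure, the truncated test functions and the cut-off $\chi$ below appear in [GK, KL]. No theorem from these works is used. Apart from textbook analysis, we use only the linear elliptic estimates stated in Section 5.

## 2. Setting and results

### Hypotheses

The domain $\Omega$ is bounded and Lipschitz. Its boundary is connected, as is implicit in [KL], where $-\Delta_\Gamma$ is inverted on all mean-free functions. We call $H$ *affine* if $H(s)=\alpha s+\beta$ with $\alpha\ne0$. Otherwise we put $\alpha=1$. The following hypotheses hold throughout and are implied by those of [KL].

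**(A)** The potentials $F=F_1+F_2$ and $G=G_1+G_2$ are bounded below, and $F_i,G_i\in C^2(\mathbb R)$. The functions $F_1,G_1$ are convex and nonnegative, and $F_2',G_2'$ are Lipschitz. For every $\delta>0$ there is $A_\delta>0$ with
$$|F_1'|\le\delta F_1+A_\delta,\qquad |G_1'|\le\delta G_1+A_\delta.\tag{1}$$

**(H)** $H\in C^2(\mathbb R)$ and $H''$ has polynomial growth. If $K=0$ or $\kappa=0$, then $H$ is affine.

**(B)** If $\kappa=0<K$, then $G_2=0$ and $G''(s)\ge c|s|^{p-2}-b$ for some $p\ge2$, $c>0$, $b\ge0$.

The additional growth condition of [KL] is assumed only where stated.

**(R)** $|F_1'(s)|\le C(1+|s|^3)$, and $G_1''$ is bounded if $\kappa=0$.

### Spaces

We write pairs as $z=(u,v)$, $\boldsymbol\mu=(\mu,\mu_\Gamma)$, $\zeta=(\eta,\psi)$, $e=(e_1,e_2)$, and put $\nabla\zeta=(\nabla\eta,\nabla_\Gamma\psi)$. The norms of $L^2(\Omega)$ and $L^2(\Gamma)$ are $\|\cdot\|_\Omega$ and $\|\cdot\|_\Gamma$. Set

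$$
\mathcal L=L^2(\Omega)\times L^2(\Gamma),\qquad
W=H^1(\Omega)\times H^1(\Gamma),\qquad
V=\begin{cases}W,&\kappa>0,\\ H^1(\Omega)\times L^2(\Gamma),&\kappa=0.\end{cases}
$$

The inner product of $\mathcal L$ is $(\cdot,\cdot)$. A pair is *mean-free* if both components have mean zero. Let $\mathcal H$ be the space of mean-free elements of $W'$. For $\xi\in\mathcal H$, let $N\xi\in W$ be the mean-free solution of
$$(\nabla N\xi,\nabla\zeta)=\langle\xi,\zeta\rangle\qquad\text{for all }\zeta\in W.$$
Then $(\xi,\tilde\xi)_*=(\nabla N\xi,\nabla N\tilde\xi)$ makes $\mathcal H$ a Hilbert space. Its norm $\|\cdot\|_*$ is equivalent to that of $W'$, and is the norm $\|\cdot\|_{(\mathcal H_0)'}$ of [KL]. For mean-free $e\in V$, the definition gives

$$
(\xi,e)_*=(N\xi,e),\qquad
\|e_1\|_\Omega^2\le\|e\|_*\|\nabla e_1\|_\Omega,\qquad
\|e_2\|_\Gamma^2\le\|e\|_*\|\nabla_\Gamma e_2\|_\Gamma\ \ (\text{if }\kappa>0).\tag{2}
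$$

### Energies and weak solutions

Put $r(z)=H(v)-u|_\Gamma$ and
$$a(z,\zeta)=\int_\Omega\nabla u\cdot\nabla\eta+\kappa\int_\Gamma\nabla_\Gamma v\cdot\nabla_\Gamma\psi.$$
For $z\in V$ define

$$
\begin{aligned}
E_K(z)&=\tfrac12a(z,z)+\int_\Omega F(u)+\int_\Gamma G(v)+\frac1{2K}\|r(z)\|_\Gamma^2,\\
DE_K(z)\zeta&=a(z,\zeta)+\int_\Omega F'(u)\eta+\int_\Gamma G'(v)\psi+\frac1K\int_\Gamma r(z)\,(H'(v)\psi-\eta).
\end{aligned}
$$

We also allow $K=\infty$ as an auxiliary value. **Terms containing $1/K$ are omitted when $K\in\{0,\infty\}$, and $E_0(z)=+\infty$ unless $r(z)=0$.**

Let $\mathcal T_K$ be the space of bounded pairs in $V$, subject to $\eta|_\Gamma=\alpha\psi$ if $K=0$. Call $z\in V$ *admissible* if $F'(u)$ and $G'(v)$ are integrable and, when $K=0$, $r(z)=0$.

A *weak solution* with datum $z_0$ consists of
$$z\in L^\infty(0,T;V)\cap H^1(0,T;W'),\qquad\boldsymbol\mu\in L^2(0,T;W)$$
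such that $z(0)=z_0$ and, for a.e. $t$, the pair $z(t)$ is admissible and

$$
\langle z',\zeta\rangle+(\nabla\boldsymbol\mu,\nabla\zeta)=0\quad(\zeta\in W),\qquad
DE_K(z)\zeta=(\boldsymbol\mu,\zeta)\quad(\zeta\in\mathcal T_K).\tag{3}
$$

By separability and dominated convergence, the exceptional set of times can be chosen independently of $\zeta$. These are the weak formulations of [KL]. For $K=0$, their variables are $u|_\Gamma=\alpha v+\beta$ and $\phi=\alpha\mu_\Gamma$.

### Statements

**Theorem 1 (well-posedness).** Let $0\le K<\infty$, and let $z_0\in V$ satisfy $E_K(z_0)<\infty$.

**(a)** There is a unique weak solution. It satisfies
$$E_K(z(t))+\tfrac12\int_0^t\big(\|\nabla\mu\|_\Omega^2+\|\nabla_\Gamma\mu_\Gamma\|_\Gamma^2\big)\le E_K(z_0)\qquad\text{for all }t\in[0,T].\tag{4}$$
Moreover, $u\in C^{0,1/4}([0,T];L^2(\Omega))$ and $v\in C^{0,1/2}([0,T];H^1(\Gamma)')$. If $\kappa>0$, then $v\in C^{0,1/4}([0,T];L^2(\Gamma))$. If $\kappa=0<K$, then $v\in L^\infty(0,T;L^p(\Gamma))$.

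**(b)** If $K=0$ and (R) holds, then $\partial_nu\in L^2(\Sigma)$. If in addition $\Gamma$ is smooth, then $u\in L^2(0,T;H^2(\Omega))$ and, for $\kappa>0$, $v\in L^2(0,T;H^2(\Gamma))$.

To state the main theorem, put
$$[f]_X^2=\|f\|^2_{L^2(0,T;H^1(X))}+\|f\|^2_{L^4(0,T;L^2(X))},\qquad X\in\{\Omega,\Gamma\},$$
and define the error
$$
\mathcal E_K=\sup_{[0,T]}\|z^K-z\|_*^2+[u^K-u]_\Omega^2+[v^K-v]_\Gamma^2+\frac1K\|u^K-\alpha v^K-\beta\|_{L^2(\Sigma)}^2.
$$
The term $[v^K-v]_\Gamma^2$ is omitted if $\kappa=0$.

**Theorem 2 (convergence and error estimate).** Let $H$ be affine. For $K>0$, let $(z^K,\boldsymbol\mu^K)$ be the weak solution with datum $z_0^K$. Assume that $E_K(z_0^K)\le M$ and that the two means of $z_0^K$ do not depend on $K$.

Every sequence $K\to0$ has a subsequence along which $z_0^K\to z_0$ weakly in $V$ and strongly in $\mathcal L$, with $E_0(z_0)\le M$. In particular, $u_0|_\Gamma=\alpha v_0+\beta$. Let $(z,\boldsymbol\mu)$ be the weak solution for $K=0$ with datum $z_0$.

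**(a)** Along this subsequence, $\mathcal E_K\to0$ and
$$z^K\overset{*}{\rightharpoonup}z\ \text{ in }L^\infty(0,T;V)\cap H^1(0,T;W'),\qquad
\boldsymbol\mu^K\rightharpoonup\boldsymbol\mu\ \text{ in }L^2(0,T;W).$$
If $\kappa=0$, then also $v^K\overset{*}{\rightharpoonup}v$ in $L^\infty(0,T;L^p(\Gamma))$.

**(b)** If $\partial_nu\in L^2(\Sigma)$, and in particular if (R) holds, then for every $K>0$
$$\mathcal E_K\le C\Big(K\|\partial_nu\|_{L^2(\Sigma)}^2+\|z_0^K-z_0\|_*^2\Big).$$
The constant $C$ is independent of $K$ and of the solutions.

Theorem 1 contains [KL, Theorems 2.1 and 2.2], and Theorem 2 contains [KL, Theorem 2.3]. Two assertions go beyond [KL]: the convergence $\mathcal E_K\to0$ without (R), and the estimate in (b) under (R) without smoothness of $\Gamma$.

## 3. Three time-independent lemmas

Fix the two means, and let $\mathcal A$ be the set of pairs in $V$ with these means. Split the energy as $E_K=\Phi+S$, where
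$$\Phi(z)=\int_\Omega F_1(u)+\int_\Gamma G_1(v)$$
and $S$ collects the other terms. For $K=0$ this splitting is used on the affine space $\{r=0\}$.

**Lemma 1 (lower semicontinuity).** Let $0\le K<\infty$, and suppose that $K_n=K$ for all $n$ or that $K_n\to K=0$. Let $z_n\in\mathcal A$ satisfy $E_{K_n}(z_n)\le M$. Then $\|z_n\|_V$, $\Phi(z_n)$, $\|F'(u_n)\|_{L^1}$ and $\|G'(v_n)\|_{L^1}$ are bounded. If $z_n\rightharpoonup z$ in $V$, then
$$z\in\mathcal A,\qquad\|z_n-z\|_*\to0,\qquad E_K(z)\le\liminf E_{K_n}(z_n),$$
and $z_n\to z$ in $\mathcal L$ when $K=0$.

*Proof.* Since $F$ and $G$ are bounded below, $a(z_n,z_n)\le C$ and $\|r(z_n)\|_\Gamma^2\le CK_n$. The bound in $V$ follows from Poincaré's inequality and, if $\kappa=0$, from
$$\alpha v_n=u_n|_\Gamma-\beta+r(z_n).\tag{5}$$
The other bounds follow from (1), because $F_2'$ and $G_2'$ are Lipschitz.

Suppose $z_n\rightharpoonup z$. By compactness of the embeddings and of the trace, $z_n\to z$ in $W'$, and $u_n\to u$ in $L^2(\Omega)$ and $L^2(\Gamma)$. If $\kappa>0$, then $v_n\to v$ in $L^s(\Gamma)$ for all $s<\infty$. If $\kappa=K=0$, then $v_n\to v$ in $L^2(\Gamma)$ by (5). In the remaining case, $G_2=0$ and $H$ is affine.

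In every case, therefore, the integrals of $F_2$ and $G_2$ converge and $r(z_n)\rightharpoonup r(z)$ in $L^2(\Gamma)$. In particular, $r(z)=0$ if $K=0$. Finally, the quadratic form of $a$, the functional $\Phi$ and $\|\cdot\|_\Gamma^2$ are convex and strongly lower semicontinuous, by Fatou's lemma in the case of $\Phi$. Hence they are weakly lower semicontinuous. ∎

Put
$$Q_K(e)=a(e,e)+\frac1K\|\alpha e_2-e_1\|_\Gamma^2$$
if $H$ is affine, and $Q_K(e)=a(e,e)$ otherwise.

**Lemma 2 (from the equation to an inequality).** Let $0\le K\le\infty$. Let $z\in\mathcal A$ be admissible, and suppose that $DE_K(z)$ agrees on $\mathcal T_K$ with some $\ell\in V'$. Then for all $w\in\mathcal A$,
$$E_K(z)+\ell(w-z)+\tfrac14Q_K(w-z)\le E_K(w)+\lambda\|w-z\|_*^2.\tag{6}$$
If $H$ is affine, the constant $\lambda\ge1$ is independent of $K$, $z$ and $w$. Otherwise it depends on them only through $K$ and a bound for $\|z\|_V+\|w\|_V$.

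*Proof.* We may assume $E_K(w)<\infty$. Put $e=w-z$.

*The smooth part.* By Ehrling's lemma, for each $\varepsilon>0$,
$$\|e_1\|_\Omega^2+\|e_1\|_\Gamma^2+\kappa\|e_2\|_{L^8(\Gamma)}^2\le\varepsilon\,a(e,e)+C_\varepsilon\|e\|_*^2.\tag{7}$$
For $0\le s\le1$, with all coefficients evaluated at $z+se$,
$$
\frac{d^2}{ds^2}S(z+se)=a(e,e)+\frac1K\|H'e_2-e_1\|_\Gamma^2+\int_\Omega F_2''e_1^2+\int_\Gamma G_2''e_2^2+\frac1K\int_\Gamma rH''e_2^2.
$$
The last three terms are bounded in absolute value by a multiple of the left side of (7). Indeed, $F_2''$ and $G_2''$ are bounded. If $\kappa=0$, then either $G_2=0$, or $K=0$ and $e_2=e_1/\alpha$. The last integral vanishes for affine $H$. For other $H$ we have $\kappa>0$, and it is bounded by $\|r\|_\Gamma\|H''\|_{L^4(\Gamma)}\|e_2\|_{L^8(\Gamma)}^2$, whose first two factors are bounded on bounded subsets of $V$.

Thus the second derivative is at least $\frac12Q_K(e)-2\lambda\|e\|_*^2$, with $\lambda$ as stated. Taylor's formula gives
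$$S(z)+DS(z)e+\tfrac14Q_K(e)\le S(w)+\lambda\|e\|_*^2.\tag{8}$$

*The convex part.* Let $T_n$ denote truncation to $[-n,n]$, and put $\zeta_n=(T_{|\alpha|n}e_1,T_ne_2)$. Since $T_{|\alpha|n}(\alpha s)=\alpha T_n(s)$, we have $\zeta_n\in\mathcal T_K$ even when $K=0$. Moreover, $\zeta_n\to e$ in $V$, and $\zeta_n=(\theta_ne_1,\vartheta_ne_2)$ with $0\le\theta_n,\vartheta_n\uparrow1$.

By convexity and nonnegativity,
$$\theta_nF_1(u)+\theta_nF_1'(u)e_1\le F_1(u+e_1),$$
and likewise for $G_1$. Integrating and using $DE_K(z)\zeta_n=\ell(\zeta_n)$, we obtain
$$\int_\Omega\theta_nF_1(u)+\int_\Gamma\vartheta_nG_1(v)+\ell(\zeta_n)-DS(z)\zeta_n\le\Phi(w).$$
Both $\ell$ and $DS(z)$ are continuous in the norm of $V$. Monotone convergence therefore gives $\Phi(z)+\ell(e)-DS(z)e\le\Phi(w)$. Adding (8) proves (6). ∎

Choose $\chi\in C_c^\infty(\Omega)$ with $\int_\Omega\chi=1$, and set
$$\zeta^1=(\chi,0),\qquad\zeta^2=|\Gamma|^{-1}\big(\alpha-\alpha|\Omega|\chi,\ 1\big).$$
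These pairs satisfy $\eta|_\Gamma=\alpha\psi$, so they belong to every $\mathcal T_K$. Their integrals $(\int_\Omega\eta,\int_\Gamma\psi)$ are $(1,0)$ and $(0,1)$.

**Lemma 3 (from an inequality to the equation).** Let $0\le K<\infty$, $E_K(z)<\infty$ and $\xi\in\mathcal H$. Suppose that for each mean-free $\zeta\in\mathcal T_K$,
$$E_K(z+s\zeta)+s(\xi,\zeta)_*\ge E_K(z)-O(s^2)\qquad\text{as }s\to0.$$
Then $z$ is admissible and $DE_K(z)\zeta=(\boldsymbol\mu,\zeta)$ for all $\zeta\in\mathcal T_K$, where
$$\boldsymbol\mu=-N\xi+(c_1,c_2),\qquad c_i=DE_K(z)\zeta^i+(N\xi,\zeta^i).\tag{9}$$

*Proof.* By (1) with $\delta=1$, the function $\log(F_1+A_1)$ is $1$-Lipschitz, and
$$|F_1'(u+s\eta)|\le\exp(|s|\,\|\eta\|_\infty)\,(F_1(u)+A_1).$$
The same holds for $G_1$. Hence $z$ is admissible and, by dominated convergence, $s\mapsto E_K(z+s\zeta)$ has derivative $DE_K(z)\zeta$ at $0$.

By the hypothesis and (2), the linear functional $\zeta\mapsto DE_K(z)\zeta+(N\xi,\zeta)$ vanishes on the mean-free elements of $\mathcal T_K$. Apply it to $\zeta-(\int_\Omega\eta)\zeta^1-(\int_\Gamma\psi)\zeta^2$. ∎

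## 4. The variational inequality and Theorem 1(a)

Let $(z,\boldsymbol\mu)$ be a weak solution with $z_0\in\mathcal A$. Testing the first equation of (3) with constant pairs shows that the means are conserved. The same equation then says that $\boldsymbol\mu+Nz'$ is a constant pair. Testing the second equation with $\zeta^1$ and $\zeta^2$ shows that $\boldsymbol\mu$ is given by (9) with $\xi=z'$.

In particular, $(\nabla\boldsymbol\mu,\nabla\boldsymbol\mu)=\|z'\|_*^2$, and $(\boldsymbol\mu,e)=-(z',e)_*$ for mean-free $e$. Lemma 2 with $\ell=(\boldsymbol\mu,\cdot)$ gives, for a.e. $t$ and all $w\in\mathcal A$,

$$
(z',z-w)_*+E_K(z)+\tfrac14Q_K(z-w)\le E_K(w)+\lambda\|z-w\|_*^2.\tag{10}
$$

**Uniqueness.** Taking $w=z_0$ shows that $E_K(z(t))<\infty$ for a.e. $t$. Given two solutions $z$ and $\tilde z$, insert each into the inequality (10) of the other and add. This gives
$$\frac{d}{dt}\|z-\tilde z\|_*^2\le4\lambda\|z-\tilde z\|_*^2.$$
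Hence $z=\tilde z$, and (9) determines $\boldsymbol\mu$.

**Existence.** Let $\tau=T/m$ with $m\in\mathbb N$. Starting from $z_0$, let $z_{n+1}$ minimise
$$E_K(w)+\frac1{2\tau}\|w-z_n\|_*^2$$
over $w\in\mathcal A$. A minimiser exists by Lemma 1. Let $z_\tau$ be the piecewise affine interpolant. Put $\bar z_\tau=z_{n+1}$ on $(n\tau,(n+1)\tau]$ and $\bar z_\tau(0)=z_0$. Comparing $z_{n+1}$ with $z_n$ and summing gives
$$E_K(\bar z_\tau(t))+\tfrac12\int_0^t\|z_\tau'\|_*^2\le E_K(z_0),\qquad\|\bar z_\tau(t)-z_\tau(t)\|_*\le C\sqrt\tau.\tag{11}$$
Lemma 3 applies to $z_{n+1}$ with $\xi=(z_{n+1}-z_n)/\tau$. Lemma 2 then gives, for $w\in\mathcal A$,
$$(z_\tau',\bar z_\tau-w)_*+E_K(\bar z_\tau)\le E_K(w)+\lambda\|\bar z_\tau-w\|_*^2.\tag{12}$$
The interpolants are uniformly bounded in $V$ by Lemma 1, so $\lambda$ is independent of $\tau$ and $t$.

By (11) and the Arzelà–Ascoli theorem, along a subsequence $z_\tau$ and $\bar z_\tau$ converge uniformly in $\|\cdot\|_*$ to some $z$ with $z(0)=z_0$, and $z_\tau'\rightharpoonup z'$ in $L^2(0,T;\mathcal H)$. Then $\bar z_\tau(t)\rightharpoonup z(t)$ in $V$ for every $t$, and $z$ is bounded and weakly continuous in $V$. By Lemma 1, the energy bound in (11) holds for $z$ at every $t$, and $t\mapsto E_K(z(t))$ is lower semicontinuous.

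Average (12) over $(t,t+h)$ and let $\tau\to0$. Lemma 1 and Fatou's lemma give
$$\frac1h\int_t^{t+h}\Big((z',z-w)_*+E_K(z)-\lambda\|z-w\|_*^2\Big)\le E_K(w).$$
At a Lebesgue point $t$ of $z'$, let $h\downarrow0$ to obtain
$$(z'(t),z(t)-w)_*+E_K(z(t))\le E_K(w)+\lambda\|z(t)-w\|_*^2\qquad\text{for all }w\in\mathcal A.$$

The choice $w=z(t)+s\zeta$, $|s|\le1$, verifies the hypothesis of Lemma 3 with $\xi=z'(t)$. Therefore $\boldsymbol\mu$, defined by (9), satisfies both equations of (3). The functions $c_i$ are measurable, and $|c_i|\le C(1+\|z'\|_*)$ by Lemma 1. Thus $\boldsymbol\mu\in L^2(0,T;W)$, and $(z,\boldsymbol\mu)$ is a weak solution. The energy bound for $z$ is exactly (4).

**Regularity.** We have $\|z(t)-z(s)\|_*\le C|t-s|^{1/2}$, so (2) gives the Hölder bounds. If $\kappa=0<K$ and $p>2$, integrating (B) twice gives $|s|^p\le C(1+G(s))$. The energy then bounds $v$ in $L^p(\Gamma)$. For $p=2$ the bound in $V$ suffices. ∎

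## 5. The normal derivative and Theorem 1(b)

Let $K=0$. As usual, $\partial_nu=q\in L^2(\Sigma)$ means that for a.e. $t$,
$$\int_\Omega\nabla u\cdot\nabla\eta+(F'(u)-\mu)\eta=\int_\Gamma q\eta\qquad\text{for all }\eta\in H^1(\Omega)\cap L^\infty(\Omega).\tag{13}$$
Suppose this holds. Every $\psi\in H^1(\Gamma)\cap L^\infty(\Gamma)$ has a bounded extension in $H^1(\Omega)$. Subtracting (13) from (3) therefore gives, for all such $\psi$,
$$\int_\Gamma\kappa\nabla_\Gamma v\cdot\nabla_\Gamma\psi+(G'(v)-\mu_\Gamma+\alpha q)\psi=0.\tag{14}$$
If $\kappa=0$, this forces $G'(v)-\mu_\Gamma+\alpha q=0$ a.e., so (14) holds for all bounded $\psi$. Adding (13) and (14) yields
$$DE_\infty(z)\zeta=(\boldsymbol\mu,\zeta)-\int_\Gamma q\,(\alpha\psi-\eta)\qquad\text{for all }\zeta\in\mathcal T_\infty.\tag{15}$$
Thus $q$ is a Lagrange multiplier for the transmission condition.

We use two classical linear facts. The proof in [KL] uses their counterparts on smooth domains.

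**(E1)** (Nečas; see [M, Theorem 4.24].) Let $\Omega$ be a bounded Lipschitz domain, $f\in H^1(\Omega)$ and $\Delta f\in L^2(\Omega)$. Then $f|_\Gamma\in H^1(\Gamma)$ if and only if $\partial_nf\in L^2(\Gamma)$. Each of these two norms is at most a constant times the sum of the other and $\|f\|_{H^1(\Omega)}+\|\Delta f\|_\Omega$.

**(E2)** (Standard $H^2$ regularity.) Let $\Gamma$ be smooth. Such an $f$ lies in $H^2(\Omega)$ if $f|_\Gamma\in H^{3/2}(\Gamma)$ or $\partial_nf\in H^{1/2}(\Gamma)$. A function $g\in H^1(\Gamma)$ with $\Delta_\Gamma g\in L^2(\Gamma)$ lies in $H^2(\Gamma)$. The corresponding norm estimates hold.

*Proof of Theorem 1(b).* By (3), (R) and $H^1(\Omega)\subset L^6(\Omega)$, we have $\Delta u=F'(u)-\mu\in L^2(\Omega\times(0,T))$. If $\kappa>0$, then $u|_\Gamma=\alpha v+\beta$ is bounded in $H^1(\Gamma)$, and (E1) gives $\partial_nu\in L^2(\Sigma)$. If $\kappa=0$, then (3) already states (13) with $q=(\mu_\Gamma-G'(v))/\alpha$. This lies in $L^2(\Sigma)$ because $G'$ is Lipschitz.

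The $H^2$ assertion is not needed for Theorem 2. It follows by the usual bootstrap, as in [KL]. Let $\Gamma$ be smooth.

If $\kappa=0$, then (E1) gives $v\in L^2(0,T;H^1(\Gamma))$. The formula for $q$ puts $q$ in the same space, and (E2) applies.

If $\kappa>0$, put $\gamma=G_1'-G_1'(0)$ and test (14) with $\gamma(T_nv)$. The gradient term is nonnegative and $\gamma(v)\gamma(T_nv)\ge\gamma(T_nv)^2$, so
$$\|\gamma(T_nv)\|_\Gamma\le\|\mu_\Gamma-\alpha q-G_2'(v)-G_1'(0)\|_\Gamma.$$
Letting $n\to\infty$ gives $G'(v)\in L^2(\Sigma)$, hence $\Delta_\Gamma v\in L^2(\Sigma)$. Apply (E2) first to $v$ and then to $u$. ∎

## 6. Proof of Theorem 2

The assertion about the initial data follows from Lemma 1.

### The comparison inequality

Put $e=z^K-z$. Since $r(z)=0$, we have $E_K(z)=E_0(z)$ and $\alpha e_2-e_1=r(z^K)$. Define
$$g_K=E_0(z)-E_K(z^K)-(z',e)_*-\lambda\|e\|_*^2.$$
Take $w=z(t)$ in the inequality (10) for $z^K$, and subtract $(z',e)_*$ from both sides:
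$$\tfrac12\frac d{dt}\|e\|_*^2+\tfrac14Q_K(e)\le2\lambda\|e\|_*^2+g_K.$$
Gronwall's lemma bounds $\sup_t\|e\|_*^2+\int_0^TQ_K(e)$. This quantity controls $\mathcal E_K$. Indeed, Poincaré's inequality gives the $H^1$ norms, and (2) gives
$$\|e_1\|_{L^4(0,T;L^2(\Omega))}^2\le\sup_t\|e\|_*\ \|\nabla e_1\|_{L^2(\Omega\times(0,T))},$$
with the same bound for $e_2$ if $\kappa>0$. Hence

$$
\boxed{\ \mathcal E_K\le C\Big(\|z_0^K-z_0\|_*^2+\int_0^Tg_K^+\,dt\Big),\ }\tag{16}
$$

where $C$ is independent of $K$ and of the solutions.

### Proof of (b)

Let $q=\partial_nu$. By (15), Lemma 2 applies to the uncoupled energy $E_\infty$ at $z(t)$. With $w=z^K(t)$ it gives
$$E_0(z)-(z',e)_*-\int_\Gamma q\,r(z^K)\le E_\infty(z^K)+\lambda\|e\|_*^2.$$
Since $E_K=E_\infty+\frac1{2K}\|r\|_\Gamma^2$, it follows that
$$g_K\le\int_\Gamma q\,r(z^K)-\frac1{2K}\|r(z^K)\|_\Gamma^2\le\frac K2\|q\|_\Gamma^2.$$
Inserting this in (16) proves (b).

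### Proof of (a)

Fix a time $t$ at which (10) holds for $z$. By (4) and Lemma 1, there is a subsequence that realises $\limsup g_K(t)$ and along which $z^K(t)\rightharpoonup w$ in $V$. Lemma 1, followed by (10) for $z$, gives
$$\limsup_{K\to0}g_K(t)\le E_0(z)-E_0(w)-(z',w-z)_*-\lambda\|w-z\|_*^2\le0.$$
Thus $g_K^+\to0$ a.e. Young's inequality gives the integrable bound $g_K^+\le C+\|z'\|_*^2$. By dominated convergence and (16), $\mathcal E_K\to0$.

By (4) and Lemma 1, $z^K$ is bounded in $L^\infty(0,T;V)\cap H^1(0,T;W')$. If $\kappa=0$, then $v^K$ is also bounded in $L^\infty(0,T;L^p(\Gamma))$, as at the end of Section 4. Since $z^K\to z$ uniformly in $W'$, the weak-$*$ convergences follow.

It remains to treat $\boldsymbol\mu^K$, which is given by (9) with $\xi=(z^K)'$. We know that $N(z^K)'\rightharpoonup Nz'$ in $L^2(0,T;W)$. It therefore suffices to show that
$$DE_K(z^K)\zeta^i\to DE_0(z)\zeta^i\quad\text{in }L^2(0,T),\qquad i=1,2.\tag{17}$$
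The term with $1/K$ vanishes by the choice of $\zeta^i$. For each $t$, Lemma 1 shows that $z^K(t)\to z(t)$ weakly in $V$ and strongly in $\mathcal L$. By (A) and the bound on $\Phi$, the functions $F'(u^K(t))$ and $G'(v^K(t))$ are uniformly integrable. By Vitali's theorem they converge in $L^1$ to $F'(u(t))$ and $G'(v(t))$. Hence the functions in (17) converge at every $t$. They are uniformly bounded by Lemma 1, so (17) holds. ∎
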